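\documentclass[10pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PL}{\mathit{PreLie}}
\newcommand{\Cor}{\mathit{Cor}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\tl}{\mathbin{\triangleleft}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ev}{ev}

\title{\bf A short proof of the presentation of\\ $\PL$ algebras with divided symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

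\begin{document}
\maketitle

\begin{abstract}
We give a short proof of A.~Cesaro's presentation of $\Gamma\PL$-algebras by weighted braces, over any commutative ring. We read the elements of the free algebra as functions on rooted trees and we gather the braces in a generating series $x\tl y$. The composition relation becomes $(x\tl y)\tl z=x\tl(z+y\tl z)$. It holds because both sides cut a tree twice, and it yields the theorem by one induction. We also give a short proof that $\Lambda\PL$-algebras are the $p$-restricted $\PL$-algebras.
\end{abstract}

\section*{Introduction}

A $\PL$-algebra, a notion which goes back to Gerstenhaber \cite{Ger}, is a module with a bilinear product such that $\{\{x,y\},z\}-\{x,\{y,z\}\}$ is symmetric in $y$ and $z$. These are the algebras over a monad $S(\PL,-)$ made of coinvariant tensors. By the work of B.~Fresse \cite{Fre}, the invariant tensors form a second monad $\Gamma(\PL,-)$. The image of the trace map from the first to the second is a third monad $\Lambda(\PL,-)$. A.~Cesaro \cite{Ces} determined the algebras over the last two, and our purpose is to prove his two theorems in a simpler way.

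The first one refines a result of I.~Dokas \cite{Dok}. Write $D_y(x)=\{x,y\}$. Following A.~Dzhumadil'daev \cite{Dzh}, we call a $\PL$-algebra \emph{$p$-restricted} if $D_y^p(x)=\{x,D_y^{p-1}(y)\}$ for all $x,y$.

\begin{thmA}[Cesaro; Theorem \ref{thm:A} below]
Over a field of characteristic $p>0$, the category of $\Lambda\PL$-algebras is isomorphic to the category of $p$-restricted $\PL$-algebras.
\end{thmA}

The second one is the main result. Let $\K$ be a commutative ring. A \emph{$\Cor$-algebra} is a $\K$-module $V$ with maps $V\times V^n\to V$, called \emph{braces} and written
\[
\{x;\by\}_r=\{x;y_1,\dots,y_n\}_{r_1,\dots,r_n}\qquad(n\ge0,\ r\in\N^n),
\]
which are linear in $x$ and satisfy the following relations:
\begin{gather}
\{x;\by\}_r\text{ is invariant under permutations of the pairs }(y_j,r_j),\tag{1}\\
\{x;y,\dots\}_{0,\dots}=\{x;\dots\}_{\dots},\tag{2}\\
\{x;\lambda y,\dots\}_{k,\dots}=\lambda^k\{x;y,\dots\}_{k,\dots}\qquad(\lambda\in\K),\tag{3}\\
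\{x;y,y,\dots\}_{k,l,\dots}=\tbinom{k+l}{k}\{x;y,\dots\}_{k+l,\dots},\tag{4}\\
\{x;a+b,\dots\}_{k,\dots}=\textstyle\sum_{l=0}^k\{x;a,b,\dots\}_{l,k-l,\dots},\tag{5}\\
\{x;\}=x,\tag{6}\\
\{\{x;\by\}_r;\bz\}_s=\sum_{c,\beta}\bigl\{x;(\{y_j;\bz\}_\alpha)_{j,\alpha},\bz\bigr\}_{(c_{j,\alpha}),\beta}.\tag{7}
\end{gather}
In (7) we have $\bz=(z_1,\dots,z_m)$ and $s,\alpha,\beta\in\N^m$. The sum runs over the $\beta$ and the families of integers $c_{j,\alpha}\ge0$ such that $\sum_\alpha c_{j,\alpha}=r_j$ for each $j$ and $\beta+\sum_{j,\alpha}c_{j,\alpha}\alpha=s$. This is relation (7) of \cite{Ces} with its denominators cancelled as prescribed there (Remark \ref{rmk:seven}). By (3) and (5), the braces of a free module are automatically polynomial maps. A morphism of $\Cor$-algebras is a linear map which preserves the braces.

\begin{thmB}[Cesaro; Theorem \ref{thm:B} below]
Let $\K$ be any commutative ring. On a free $\K$-module, $\Gamma\PL$-algebra structures correspond bijectively to $\Cor$-algebra structures, and the two notions of morphism agree.
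\end{thmB}

The proof of Theorem B in \cite[Section 5]{Ces} has four technical steps. The multiplication of the monad is computed over $\mathbb{Q}$ in terms of orders of stabilizers, then transferred to $\mathbb{Z}$ and to $\K$. Relation (7) is obtained by comparing coefficients. The structure map attached to a $\Cor$-algebra is shown not to depend on a basis. Finally, a rewriting procedure shows that this map is associative.

We keep Cesaro's basis of the free algebra and his recursive definition of the structure map, but we need none of these four computations. When invariant tensors are read as functions on trees, the multiplication of the monad has no coefficients, and (7) is the identity
\[
(x\tl y)\tl z=x\tl(z+y\tl z)\tag{$*$}
\]
between two sums over the same set. Three lines of calculation with $(*)$ then show that the free $\Gamma\PL$-algebra is also free as a $\Cor$-algebra, and the theorem follows formally.

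The ingredients have well-known relatives. Formulas \eqref{eq:mu} and \eqref{eq:cut} are versions of the substitution and composition laws of B-series \cite{But,CHV,CEM}; the second is dual to the Connes--Kreimer coproduct \cite{CK}. The series $x\tl y$ is the circle product of $x$ and $1+y$ of Dotsenko, Shadrin and Vallette \cite{DSV}, and $(*)$ is its associativity. M.~Verstraete \cite{Ver} extends Cesaro's relations to dg modules and deduces this associativity from them over a ring. We go in the opposite direction. The proof of freeness is a divided power analogue of arguments with symmetric braces found in \cite{CL,OG}. S.~Ikonicoff \cite{Iko} makes the multiplication of $\Gamma(P,-)$ explicit for any reduced operad $P$ over a field, and presents its algebras by operations indexed by all the elements of $P$ invariant under Young subgroups, rather than by corollas. We use none of these results, except for the description of the operad $\PL$ by trees.

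\section*{Contents}

Section 1 recalls the operad and its monads, and Section 2 describes $\Gamma(\PL,V)$ by functions on trees. Theorem A is proved in Section 3. Theorem B is proved in Section 4, which does not depend on Section 3. Section 5 treats an example.

\section{The rooted trees operad and its monads}

\subsection{Trees}

A \emph{tree} is a finite, non-empty, non-planar rooted tree. We use the same letter for a tree and for its set of vertices. A \emph{subtree} of $\tau$ is a non-empty connected set of vertices, rooted at its vertex closest to the root of $\tau$. If $\pi$ is a partition of $\tau$ into subtrees, then $\tau/\pi$ is the tree with vertex set $\pi$ obtained by contracting the blocks.

A \emph{trunk} of $\tau$ is a subtree $\rho$ which contains the root. We write $\tau\setminus\rho$ for the set of connected components of its complement. When $\rho$ is the root alone, these components are the \emph{branches} of $\tau$. The \emph{corolla} $F_k$, for $k\geq 0$, is the tree with $k$ branches of one vertex each.

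We identify $\PL$ with the rooted trees operad by the theorem of Chapoton and Livernet \cite[Theorem 1.9]{CL}, whose proof is valid over $\mathbb{Z}$. Thus $\PL(I)$ is the free module on the trees with vertex set $I$, and the product $\{-,-\}$ is $F_1$. Given a partition $\pi$ of $I$, a tree $\sigma$ on $\pi$ and a tree $\tau_B$ on each block $B$, the composite is
\begin{equation}\label{eq:operad}
\sigma\bigl((\tau_B)_{B\in\pi}\bigr)=\text{the sum of the trees $\tau$ on $I$ with subtrees $\tau_B$ and with $\tau/\pi=\sigma$.}
\end{equation}

\subsection{The monads $S$, $\Gamma$ and $\Lambda$}\label{sec:monads}

We recall the definitions of \cite[Section 1.1]{Fre}, for $P=\PL$ and a free module $V$. We abbreviate
\[
SV=\bigoplus_{n\ge1}(P(n)\otimes V^{\otimes n})_{\mathbb{S}_n},\qquad
\Gamma V=\bigoplus_{n\ge1}(P(n)\otimes V^{\otimes n})^{\mathbb{S}_n}.
\]
The unit $\eta$ identifies $V$ with the summand $n=1$. The multiplication $\mu$ of $\Gamma$ is the composite
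\[
\Gamma\Gamma V\longrightarrow\Gamma(P\mathbin{\tilde\circ}P,V)\longrightarrow\Gamma(P\circ P,V)\longrightarrow\Gamma V.
\]
Here $(P\mathbin{\tilde\circ}P)(I)$ and $(P\circ P)(I)$ are the sums over $k$ of the $\mathbb{S}_k$-invariants and of the $\mathbb{S}_k$-coinvariants of
\[
\bigoplus_{(B_1,\dots,B_k)}P(k)\otimes P(B_1)\otimes\dots\otimes P(B_k),
\]
where $(B_1,\dots,B_k)$ runs over the ordered partitions of $I$ into non-empty blocks. On the summand $(B_1,\dots,B_k)$, the first arrow replaces the $i$th factor $\Gamma V$ by its component in $P(B_i)\otimes V^{\otimes B_i}$. The second arrow is the inverse of the sum over $\mathbb{S}_k$. Since $\mathbb{S}_k$ permutes the ordered partitions freely, it just keeps one ordering of each partition. The third arrow is the composition of the operad.

A $\Gamma\PL$-algebra is a free module $V$ with a linear map $\gamma:\Gamma V\to V$ such that $\gamma\eta=\mathrm{id}$ and $\gamma\mu=\gamma\,\Gamma(\gamma)$. The trace $\Tr:SV\to\Gamma V$, given by the sum over $\mathbb{S}_n$, is a morphism of monads \cite[1.1.19]{Fre}. Over a field, its image $\Lambda V$ is a quotient monad of $S$, whose algebras are the $\Lambda\PL$-algebras.

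\section{Functions on trees and a basis of $\Gamma(\PL,V)$}\label{sec:basis}

Write an element of $\Gamma V$ as $f=\sum_\tau\tau\otimes f(\tau)$. Invariance means that $f$ is a rule which assigns a tensor $f(\tau)\in V^{\otimes\tau}$ to every tree $\tau$, compatibly with isomorphisms, and which vanishes on all large enough trees. The factors of $V^{\otimes\tau}$ are indexed by the vertices, so we never have to order them.

Let $\mathcal{V}$ be a basis of $V$. A \emph{decorated tree} is a tree with a map from its vertices to $\mathcal{V}$. The decorations of $\tau$ index a basis of $V^{\otimes\tau}$. Taking coordinates, we identify $\Gamma V$ with the module of finitely supported $\K$-valued functions on the isomorphism classes of decorated trees. In particular $\Gamma V$ is free, with basis the indicator functions $\delta_\tau$ of these classes. The module $SV$ has a basis $[\tau]$ indexed by the same classes.

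We write $\tau=v(\tau_1^{r_1},\dots,\tau_n^{r_n})$ when the root of $\tau$ is decorated by $v$ and its branches are $r_j$ copies of $\tau_j$, for pairwise non-isomorphic decorated trees $\tau_1,\dots,\tau_n$.

\section{$\Lambda\PL$-algebras and $p$-restricted $\PL$-algebras}

In this section $\K$ is a field of characteristic $p>0$, and $V$ is a $\PL$-algebra with structure map $\gamma:SV\to V$. The corollas define a linear map $V\otimes\Sym(V)\to V$, which we write
\[
x\langle y_1\cdots y_k\rangle=\gamma(F_k(x,y_1,\dots,y_k)).
\]
Extend $D_z$ to a derivation of the symmetric algebra $\Sym(V)$. A new vertex is grafted on a corolla either at the root or at a leaf, so that
\begin{equation}\label{eq:rec}
D_z(x\langle A\rangle)=x\langle zA+D_zA\rangle\qquad(A\in\Sym(V)).
\end{equation}
The identity in $\Sym(V)$ behind the next lemma also appears in the work of Ehret and Gilliers \cite{EG}.

\begin{lmm}\label{lmm:p}
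We have $D_y^p(x)=x\langle y^p\rangle+\{x,D_y^{p-1}(y)\}$.
\end{lmm}
\begin{proof}
By \eqref{eq:rec}, $D_y^n(x)=x\langle(y+D_y)^n1\rangle$. By induction on $n$,
\[
(y+D_y)^n1=\sum_\pi\prod_{B\in\pi}D_y^{|B|-1}(y),
\]
where $\pi$ runs over the partitions of $\{1,\dots,n\}$: a new element either forms a block or joins one. For $n=p$ the terms are constant on the orbits of the cyclic group of order $p$, so only the fixed partitions contribute. The blocks of a fixed partition have equal size, which is $1$ or $p$. Hence the sum is $y^p+D_y^{p-1}(y)$.
\end{proof}

\begin{thm}\label{thm:A}
Restriction along $S\to\Lambda$ is an isomorphism from the category of $\Lambda\PL$-algebras to the category of $p$-restricted $\PL$-algebras.
\end{thm}
\begin{proof}
The maps $SV\to\Lambda V$ and $SSV\to\Lambda\Lambda V$ are onto. Hence $\Lambda\PL$-algebras form the full subcategory of the $\PL$-algebras such that $\gamma(\Ker\Tr)=0$. By Lemma \ref{lmm:p}, we must show that this condition holds if and only if $x\langle y^p\rangle=0$ for all $x,y$. One direction is clear: the tensor $F_p\otimes x\otimes y^{\otimes p}$ is fixed by a group of order $p!$, so its trace is zero.

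Conversely, assume that $x\langle y^p\rangle=0$ for all $x,y$. Since $D_z(y^p)=0$, equation \eqref{eq:rec} gives
\[
x\langle y^pAz\rangle=D_z(x\langle y^pA\rangle)-x\langle y^pD_zA\rangle,
\]
and $x\langle y^pA\rangle=0$ for all $A$ by induction on the degree. We have $\Tr[\tau]=|\Aut\tau|\,\delta_\tau$, so $\Ker\Tr$ is spanned by the $[\tau]$ such that $p$ divides $|\Aut\tau|$. For $\tau=v(\tau_1^{r_1},\dots,\tau_n^{r_n})$ with all $r_j>0$,
\[
|\Aut\tau|=\prod_jr_j!\,|\Aut\tau_j|^{r_j},\qquad
\gamma[\tau]=v\Bigl\langle\prod_j(\gamma[\tau_j])^{r_j}\Bigr\rangle.
\]
If $p$ divides $|\Aut\tau|$, then either some $r_j\ge p$, or some $\gamma[\tau_j]$ is zero by induction on the number of vertices. In both cases $\gamma[\tau]=0$.
\end{proof}

\section{The monad $\Gamma(\PL,-)$}

From now on $\K$ is any commutative ring.

\subsection{The multiplication}

For a partition $\pi$ of a tree $\tau$ into subtrees, let $\ev_\pi:(\Gamma V)^{\otimes\pi}\to V^{\otimes\tau}$ be the linear map which sends $\bigotimes_{B\in\pi}f_B$ to $\bigotimes_{B\in\pi}f_B(B)$.

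\begin{lmm}
For $\Phi\in\Gamma\Gamma V$ we have
\begin{equation}\label{eq:mu}
\mu(\Phi)(\tau)=\sum_\pi\ev_\pi\bigl(\Phi(\tau/\pi)\bigr),
\end{equation}
where $\pi$ runs over the partitions of $\tau$ into subtrees.
\end{lmm}
\begin{proof}
By Section \ref{sec:monads}, the component of $\mu(\Phi)$ on a vertex set $I$ is a sum over the unordered partitions $\pi$ of $I$, the trees $\sigma$ on $\pi$ and the trees $\tau_B$ on the blocks. Its general term is $\sigma((\tau_B)_B)$ tensored with the evaluation of $\Phi(\sigma)\in(\Gamma V)^{\otimes\pi}$ at the $\tau_B$. By \eqref{eq:operad}, the tree $\tau$ occurs in this composite exactly when the $\tau_B$ are subtrees of $\tau$ and $\sigma=\tau/\pi$, and it then occurs once.
\end{proof}

Formula \eqref{eq:mu} also shows directly that $\Gamma$ is a monad on free modules over any ring. Both sides of the associativity axiom are the sum over the pairs of partitions into subtrees, one refining the other. The unit axioms select the two trivial partitions.

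\subsection{The generating series of the braces}

By a \emph{series} we mean a formal power series in finitely many commuting variables, with coefficients in a module. Linear maps act on the coefficients, and tensor products of series are expanded by multiplying the monomials.

\begin{dfn}
Let $V$ be a module with braces which are linear in $x$ and satisfy (1)--(5). For series $x=\sum_\beta x_\beta t^\beta$ and $y=\sum_{\alpha\ne0}y_\alpha t^\alpha$, we set
\begin{equation}\label{eq:series}
x\tl y=\sum_{\beta,c}\{x_\beta;(y_\alpha)_\alpha\}_{(c_\alpha)}\;t^{\beta+\sum_\alpha c_\alpha\alpha},
\end{equation}
where $c=(c_\alpha)_{\alpha\ne0}$ runs over the finitely supported families of natural numbers.
\end{dfn}

The terms make sense by (1) and (2), and each monomial occurs finitely many times. By (3), a term vanishes if $y_\alpha=0$ and $c_\alpha>0$ for some $\alpha$. In particular
\[
x\tl(y_1t_1+\dots+y_nt_n)=\sum_r\{x;\by\}_r\,t^r\qquad(x,y_j\in V).
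\]

\begin{lmm}\label{lmm:star}
Relation (7) holds if and only if $(*)$ holds for all $x\in V$ and all linear series $y=\sum_jy_jt_j$ and $z=\sum_iz_iu_i$ in disjoint sets of variables.
\end{lmm}
\begin{proof}
The series $z+y\tl z$ has coefficient $z_i$ at $u_i$, coefficient $\{y_j;\bz\}_\alpha$ at $t_ju^\alpha$, and no other term. By \eqref{eq:series}, the coefficients of $t^ru^s$ on the two sides of $(*)$ are the two sides of (7).
\end{proof}

\begin{rmk}\label{rmk:seven}
In \cite{Ces}, the right-hand side of (7) is written formally as
\[
\frac1{\prod_jr_j!}\sum\bigl\{x;(\{y_j;\bz\}_{\alpha^{j,k}})_{1\le j\le n,\,1\le k\le r_j},\bz\bigr\}_{1,\dots,1,\beta},
\]
summed over $\beta+\sum_{j,k}\alpha^{j,k}=s$. The convention is to collect terms by (1) and (4) before dividing. Let $c_{j,\alpha}$ be the number of $k$ with $\alpha^{j,k}=\alpha$. A given pair $(c,\beta)$ comes from $\prod r_j!/\prod c_{j,\alpha}!$ terms, and each of them is $\prod c_{j,\alpha}!$ times our term of index $(c,\beta)$. So the convention produces exactly our relation (7).
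\end{rmk}

\subsection{The braces of a $\Gamma\PL$-algebra}

Let $(V,\gamma)$ be a $\Gamma\PL$-algebra. For series $x,y$ with coefficients in $V$, where $y$ has no constant term, let $F(x,y)$ be the series with coefficients in $\Gamma V$ which takes the value $x\otimes y^{\otimes k}$ on each corolla $F_k$, with $x$ at the root, and the value $0$ on the other trees.

\begin{dfn}\label{dfn:braces}
The brace $\{x;\by\}_r$ is the coefficient of $t^r$ in $\gamma F(x,\sum_jy_jt_j)$.
\end{dfn}

In other words, we put $k=\sum_j r_j$ and we apply $\gamma$ to the element supported on $F_k$ with value
\begin{equation}\label{eq:words}
\sum_\varphi x\otimes y_{\varphi(1)}\otimes\dots\otimes y_{\varphi(k)},
\end{equation}
where $\varphi:\{1,\dots,k\}\to\{1,\dots,n\}$ runs over the maps with fibres of sizes $r_1,\dots,r_n$. This is the orbit sum of a corolla, which defines the braces in \cite{Ces}.

The tensor \eqref{eq:words} is linear in $x$ and visibly satisfies (1)--(3). It satisfies (4) because a set with $k+l$ elements splits in $\binom{k+l}{k}$ ways into two fibres of sizes $k$ and $l$, and it satisfies (5) by multilinearity. Relation (6) is $\gamma\eta=\mathrm{id}$. Since \eqref{eq:words} is natural in $V$, morphisms of $\Gamma\PL$-algebras preserve the braces. Finally, if we expand $y^{\otimes k}$ and group the terms by the number $c_\alpha$ of factors $y_\alpha t^\alpha$, we get
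\[
x\tl y=\gamma F(x,y)
\]
for all series $x,y$ as above.

\begin{lmm}\label{lmm:cut}
In the free algebra $(\Gamma V,\mu)$ we have
\begin{equation}\label{eq:cut}
(x\tl y)(\tau)=\sum_{\rho\text{ trunk of }\tau}x(\rho)\otimes\bigotimes_{B\in\tau\setminus\rho}y(B).
\end{equation}
In particular, for a decorated tree $\tau=v(\tau_1^{r_1},\dots,\tau_n^{r_n})$,
\begin{equation}\label{eq:graft}
\delta_\tau=\{v;\delta_{\tau_1},\dots,\delta_{\tau_n}\}_{r_1,\dots,r_n}.
\end{equation}
\end{lmm}
\begin{proof}
Apply \eqref{eq:mu} to $\Phi=F(x,y)$. Let $\rho$ be the block of $\pi$ which contains the root. The tree $\tau/\pi$ is a corolla exactly when no edge joins two of the other blocks, that is, when these blocks are the elements of $\tau\setminus\rho$. This proves \eqref{eq:cut}.

For $x=v$, only the one-vertex trunk contributes. As a function on decorated trees, $v\tl\sum_j\delta_{\tau_j}t_j$ therefore takes the value $t^q$ on $v(\tau_1^{q_1},\dots,\tau_n^{q_n})$, for $q\in\N^n$, and the value $0$ elsewhere. Its coefficient of $t^r$ is $\delta_\tau$.
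\end{proof}

\begin{prp}\label{prp:cor}
The braces make every $\Gamma\PL$-algebra a $\Cor$-algebra.
\end{prp}
\begin{proof}
Only (7) remains. The map $\gamma:\Gamma V\to V$ is a surjective morphism of $\Gamma\PL$-algebras, so by Lemma \ref{lmm:star} it suffices to prove $(*)$ in $\Gamma V$. By \eqref{eq:cut}, the values of its two sides on $\tau$ are
\[
\sum_{\rho\subseteq\rho'}x(\rho)\otimes\bigotimes_{A\in\rho'\setminus\rho}y(A)\otimes\bigotimes_{C\in\tau\setminus\rho'}z(C)
\]
and
\[
\sum_\rho x(\rho)\otimes\bigotimes_{B\in\tau\setminus\rho}\Bigl(z(B)+\sum_{A\text{ trunk of }B}y(A)\otimes\bigotimes_{C\in B\setminus A}z(C)\Bigr),
\]
where $\rho$ and $\rho'$ are trunks of $\tau$. Choosing $\rho'\supseteq\rho$ amounts to choosing, for each $B\in\tau\setminus\rho$, the set $\rho'\cap B$, which is either empty or a trunk $A$ of $B$. So the first sum is the expansion of the second.
\end{proof}

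\subsection{The presentation}

\begin{prp}\label{prp:free}
Let $V$ be a free module and $W$ a $\Cor$-algebra. Every linear map $f:V\to W$ extends uniquely to a morphism of $\Cor$-algebras $g:\Gamma V\to W$.
\end{prp}
\begin{proof}
Fix a basis $\mathcal{V}$ of $V$. For $\tau=v(\tau_1^{r_1},\dots,\tau_n^{r_n})$ with all $r_j>0$, equation \eqref{eq:graft} forces
\[
g(\delta_\tau)=\{f(v);g(\delta_{\tau_1}),\dots,g(\delta_{\tau_n})\}_{r_1,\dots,r_n}.
\]
This proves uniqueness. We take the formula as a recursive definition of a linear map $g$. It is unambiguous by (1), and $g$ extends $f$ by (6).

For $v\in\mathcal{V}$ and arbitrary $w_1,\dots,w_n\in\Gamma V$ we then have
\[
g\{v;w_1,\dots,w_n\}_r=\{gv;gw_1,\dots,gw_n\}_r.
\]
Indeed, both sides satisfy (1)--(5) as functions of the $w_j$. We expand the $w_j$ in the basis by (5) and (3), merge equal entries by (1) and (4), and delete the entries of weight zero by (2). This leaves the case of distinct basis elements with positive weights, which is the definition of $g$. By \eqref{eq:series} it follows that
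\begin{equation}\label{eq:root}
g(v\tl w)=gv\tl gw
\end{equation}
for every series $w$ without constant term.

Let $E$ be the set of the $x\in\Gamma V$ such that $g(x\tl z)=gx\tl gz$ for all linear series $z=\sum_iz_iu_i$. It is a submodule, and we must show that $E=\Gamma V$. Let $v\in\mathcal{V}$ and $y=\sum_{j=1}^ny_jt_j$, with $n\ge0$ and all $y_j\in E$. Then
\begin{align*}
g\bigl((v\tl y)\tl z\bigr)&=g\bigl(v\tl(z+y\tl z)\bigr)&&\text{by $(*)$ in $\Gamma V$,}\\
&=gv\tl(gz+gy\tl gz)&&\text{by \eqref{eq:root} and $y_j\in E$,}\\
&=(gv\tl gy)\tl gz=g(v\tl y)\tl gz&&\text{by $(*)$ in $W$ and \eqref{eq:root}.}
\end{align*}
Taking the coefficient of $t^r$, we get $\{v;\by\}_r\in E$. By \eqref{eq:graft} and induction on the number of vertices, $E$ contains every $\delta_\tau$.
\end{proof}

\begin{thm}\label{thm:B}
Definition \ref{dfn:braces} gives an isomorphism between the categories of $\Gamma\PL$-algebras and of $\Cor$-algebras whose underlying modules are free.
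\end{thm}
\begin{proof}
Let $V$ be a $\Cor$-algebra which is free as a module. A $\Gamma\PL$-algebra structure which induces its braces must be a morphism of $\Cor$-algebras $\gamma:\Gamma V\to V$ with $\gamma\eta=\mathrm{id}$. By Proposition \ref{prp:free} there is exactly one such morphism.

The maps $\mu$ and $\Gamma(\gamma)$ are morphisms of free $\Gamma\PL$-algebras. Hence $\gamma\mu$ and $\gamma\,\Gamma(\gamma)$ are morphisms of $\Cor$-algebras $\Gamma\Gamma V\to V$. Both restrict to $\gamma$ on the free module $\Gamma V$, so they are equal by Proposition \ref{prp:free}. Thus $(V,\gamma)$ is a $\Gamma\PL$-algebra. The surjection $\gamma$ carries the braces of $\Gamma V$ both to the induced braces and to the given braces of $V$, so these coincide. With Proposition \ref{prp:cor}, this gives the bijection on objects.

We have seen that morphisms of $\Gamma\PL$-algebras preserve the braces. Conversely, if a linear map $f:V\to W$ preserves them, then $f\gamma_V$ and $\gamma_W\Gamma(f)$ are morphisms of $\Cor$-algebras $\Gamma V\to W$ which extend $f$. They are equal by Proposition \ref{prp:free}.
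\end{proof}

\section{An example: brace algebras}

The identity $(*)$ is also convenient for checking the relations in examples. We recover the main example of \cite[Section 6]{Ces}. A brace algebra is a module with multilinear operations $x[y_1,\dots,y_k]$ such that $x[\,]=x$ and
\[
x[y_1,\dots,y_n][z_1,\dots,z_m]=\sum x\bigl[Z_0,y_1[Z_1],Z_2,\dots,y_n[Z_{2n-1}],Z_{2n}\bigr],
\]
where the sum runs over the ways to cut $z_1,\dots,z_m$ into consecutive, possibly empty, intervals. Put $\{x;\by\}_r=\sum_\varphi x[y_{\varphi(1)},\dots,y_{\varphi(k)}]$, with $\varphi$ as in \eqref{eq:words}. Relations (1)--(6) hold as before, and $x\tl y=\sum_kx[y,\dots,y]$, with $k$ entries $y$ in the $k$th term. By the brace relation, $(x\tl y)\tl z$ is the sum of the $x[w]$ over all words $w$ in the two letters $z$ and $y\tl z$. This is $x\tl(z+y\tl z)$. Every brace algebra is therefore a $\Cor$-algebra, and a $\Gamma\PL$-algebra when its underlying module is free.

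\end{document}
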